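# A short proof of the Edidin–Fulghesu theorem on rational curves with at most one node

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the integral Chow ring of the stack of rational curves with at most one node. The relations come from three nested cones: the squares of linear forms in one, two and three variables. The first cone is a coordinate axis, and each of the others has a hyperplane section equal to twice the previous one. This determines their classes without localization or any auxiliary projective variety. We also show that the known presentation fails in characteristic 2, and we give the correct ring there.

## 1. Introduction

Let $\mathfrak M=\mathfrak M_0^{\le1}$ be the stack of connected nodal curves of arithmetic genus 0 with at most one node, over a field $K$. Let $\pi$ be its universal curve, and let $c_1,c_2,c_3$ be the Chern classes of the rank 3 bundle $E=\pi_*\omega_\pi^{-1}$.

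**Theorem 1.** *For every field $K$ we have $A^*(\mathfrak M)=\mathbb Z[c_1,c_2,c_3]/I$, where*
$$
I=\begin{cases}(4c_3,\ 2c_1c_3,\ c_1^2c_3)&\text{if }\operatorname{char}K\ne2,\\ (c_3)&\text{if }\operatorname{char}K=2.\end{cases}
$$

The first formula is the main theorem of Edidin and Fulghesu [EF]. The arXiv version of [EF] asserts it over an arbitrary field. The second formula shows that characteristic 2 must be excluded (see Remark 3).

### Previous work

The only proof of the integral theorem that I know of is the original one. It presents $\mathfrak M$ as the quotient by $\mathrm{GL}_3$ of the space of ternary quadratic forms that are not squares. It then takes five steps:

1. Pass to $\mathbb P^5$ through a $\mathbb G_m$-torsor.
2. Present the equivariant Chow rings of $\mathbb P^2$ and $\mathbb P^5$.
3. Push three classes forward along the Veronese map, using the localization theorem, the tangent weights and the classes of the fixed points.
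4. Simplify the three resulting sums of rational functions.
5. Eliminate the hyperplane class.

Fulghesu–Vistoli [FV] and Cavalieri–Fulghesu [CF] treat the related stacks of *smooth* hypersurfaces and conics. They resolve the discarded locus by an incidence variety, compute the class of that variety, and push forward along a projective bundle. Fulghesu [F] and Bae–Schmitt [BS] allow more nodes but use rational coefficients, which kill the class $c_3$ on $\mathfrak M$.

### What is new

The proof in §4 removes all five steps and uses no resolution. It stays in the affine space of quadratic forms. A single coordinate chart both shows which cycles generate the relations and computes their classes. The only intersection theory needed is the three basic facts in §2, all of which the original proof also uses.

The correction in characteristic 2 is, to my knowledge, also new. Section 5, which is not needed for Theorem 1, applies the same argument to forms of any degree in any number of variables.

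The quotient presentation and the idea of proving it by adjunction are due to [EF]; a short complete proof is given in §3. Computing torus-equivariant classes by hyperplane sections is familiar from the theory of multidegrees, which goes back to Joseph [J] (see also [KZ]). The descent of ideals from the torus to $\mathrm{GL}_n$ is standard (compare [FV, Lemma 2.1]).

## 2. Notation and standard facts

Let $G=\mathrm{GL}_n$, with $n=3$ until §5. Let $T$ be the diagonal torus and $V$ the standard representation, with basis $x_1,\dots,x_n$. We identify a character of $T$ with its first Chern class and write $t_i$ for the weight of $x_i$. The equivariant Chow rings of a point are
$$R=A_G^*=\mathbb Z[c_1,\dots,c_n]\ \subset\ S=A_T^*=\mathbb Z[t_1,\dots,t_n],$$
where $c_i=c_i(V)$ is the $i$-th elementary symmetric polynomial in the $t_j$. For a smooth $G$-variety $X$ we have $A^*([X/G])=A^*_G(X)$. We use the following facts [EG; Fu, Chapters 1–3].

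**(A) Homotopy and excision.** The equivariant Chow ring of a representation equals that of a point. For $Z\subset Y$ closed and invariant, the sequence of $S$-modules
$$A^T_*(Z)\to A^T_*(Y)\to A^T_*(Y\setminus Z)\to0$$
is exact, and likewise for $G$. In particular, if $U$ is an invariant open subset of a representation of $T$, then $[U]$ generates the $S$-module $A^T_*(U)$.

**(B) Divisors.** Let $Y$ be an integral $T$-variety, and let $f$ be a nonzero equivariant map from $Y$ to the one-dimensional representation of weight $w$. Then $[\operatorname{div}f]=w\,[Y]$. This is the definition of the first Chern class.

**(C) Splitting principle.** The restriction $A_G^*(X)\to A_T^*(X)$ is injective. Indeed, $[X/T]$ is an iterated affine bundle over the flag bundle of $V$ on $[X/G]$.

## 3. The stack as a quotient

Let $W=\operatorname{Sym}^2V\otimes(\det V)^{-1}$. We write its elements as quadratic forms $\sum_{i\le j}a_{ij}x_ix_j$ and set $a_{ji}=a_{ij}$. Let $D\subset W$ be the closed cone whose geometric points are the squares of linear forms, including $0$. Then $X=W\setminus D$ is the space of equations of reduced conics.

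**Proposition 2.** *There is an isomorphism $\mathfrak M\cong[X/G]$ under which $E$ corresponds to $V$.*

*Proof.* Over an algebraically closed field, a curve in $\mathfrak M$ is $\mathbb P^1$ or two copies of $\mathbb P^1$ meeting in a node. These are exactly the curves isomorphic to reduced plane conics. On a conic $C$, adjunction gives $\omega_C^{-1}\cong\mathcal O_C(1)$. Since $\mathcal O_{\mathbb P^2}(-1)$ has no cohomology, $H^1(\mathcal O_C(1))=0$ and $H^0(\mathcal O_C(1))$ is the space of linear forms.

Now let $\pi\colon C\to B$ be a family in $\mathfrak M$. By cohomology and base change, $\pi_*\omega_{C/B}^{-1}$ is locally free of rank 3 and commutes with base change. It embeds $C$ in a $\mathbb P^2$-bundle as a flat family of conics, since this can be checked on fibres.

Consider pairs $(F,C)$, where $F$ is a rank 3 bundle on $B$ and $C\subset P=\operatorname{Proj}\operatorname{Sym}F$ is a relative Cartier divisor whose geometric fibres are reduced conics. Put
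$$N=\omega_{P/B}(C)\otimes\mathcal O_P(1).$$

- By adjunction, a trivialization of $N|_C$ is an isomorphism $\mathcal O_C(1)\cong\omega_{C/B}^{-1}$. It identifies $F=\pi_*\mathcal O_C(1)$ with $\pi_*\omega_{C/B}^{-1}$, and $C\subset P$ with the embedding above. So pairs with a trivialization of $N|_C$ form the stack $\mathfrak M$.
- A trivialization of $N$ is an isomorphism of $\mathcal O_P(C)$ with $\omega_{P/B}^{-1}(-1)=\mathcal O_P(2)\otimes(\det F)^{-1}$. This is the same as a section of $\operatorname{Sym}^2F\otimes(\det F)^{-1}$ that cuts out $C$. So pairs with a trivialization of $N$ form the stack $[X/G]$.

The bundle $N$ has degree $-3+2+1=0$ on the fibres of $P$, so it is the pullback of a line bundle $N_0$ on $B$. Both $\mathcal O_P$ and $\mathcal O_C$ push forward to $\mathcal O_B$. Hence trivializations of $N$ and of $N|_C$ both correspond to trivializations of $N_0$. Restriction to $C$ is therefore an isomorphism $[X/G]\to\mathfrak M$, and it preserves $F$. ∎

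## 4. Proof of Theorem 1

By (A), $A_T^*(X)=S/J$, where $J$ is the image of $A_*^T(D)$ in $A_T^*(W)=S$. We show that $J=IS$, and then descend to $G$.

In $W$, the monomial $x_i^2$ has weight
$$w_i=2t_i-c_1.$$
The mixed monomials $x_2x_3,\ x_1x_3,\ x_1x_2$ have weights $-t_1,-t_2,-t_3$, whose product is $-c_3$. By (B), the class of a coordinate subspace of $W$ is the product of the weights of the omitted monomials.

**Characteristic different from 2.** Let $D_k$ be the irreducible closed cone of squares of linear forms in $x_1,\dots,x_k$, with its reduced structure. These cones are $T$-invariant, and
$$\{0\}=D_0\subset D_1\subset D_2\subset D_3=D.$$
As a set, $D_{k-1}$ is the zero locus of $a_{kk}$ on $D_k$. For $i\le k$, the open subset $\{a_{ii}\ne0\}$ of $D_k$ consists of the forms
$$\lambda\Big(x_i+\sum_{j\le k,\ j\ne i}u_jx_j\Big)^2,\qquad\lambda\neq0.\tag{1}$$
The $T$-eigenfunctions $\lambda=a_{ii}$ and $u_j=a_{ij}/(2a_{ii})$ identify this chart with $\mathbb G_m\times\mathbb A^{k-1}$, an invariant open subset of a representation of $T$.

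*Generators.* For $i=k$, the chart (1) is $D_k\setminus D_{k-1}$. So (A) and induction on $k$ show that $J$ is generated by $[D_0],[D_1],[D_2],[D_3]$.

*Classes.* The cone $D_1$ is the coordinate axis spanned by $x_1^2$. Hence
$$[D_1]=-c_3w_2w_3,\qquad [D_0]=w_1[D_1].$$
For $k=2,3$, take $i=1$ in (1). In this chart $D_{k-1}$ is the divisor $u_k=0$, and $a_{kk}=\lambda u_k^2$. So the divisor of $a_{kk}$ on $D_k$ is $2D_{k-1}$, and (B) gives
$$w_k[D_k]=2[D_{k-1}].$$
Cancelling $w_2$ and then $w_3$ in the domain $S$, we get
$$[D_2]=-2c_3w_3,\qquad[D_3]=-4c_3.$$
Since $2w_3\equiv-2c_1$ modulo $4$, and $w_2w_3\equiv c_1^2$ modulo $(4,2c_1)$, we conclude that
$$J=c_3\cdot(4,\ 2w_3,\ w_2w_3)=c_3\cdot(4,\ 2c_1,\ c_1^2)=IS.$$

**Characteristic 2.** Over an algebraically closed field of characteristic 2, a quadratic form is a square exactly when it has no mixed terms. So $D$ is the coordinate subspace $a_{12}=a_{13}=a_{23}=0$. By (A), $J$ is generated by $[D]=-c_3$. Again $J=IS$.

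**Descent to $G$.** The map $R\to A_G^*(X)$ is surjective by (A), and its kernel is $R\cap IS$ by (C). The ring $S$ is free over the ring $R$ of symmetric polynomials, with a basis containing $1$. Hence $R\cap IS=I$. By Proposition 2, $A^*(\mathfrak M)=A^*_G(X)=R/I$. ∎

**Remark 3.** The two rings in Theorem 1 are not isomorphic: $c_3$ has order 4 in the first, while the second is torsion-free. The argument of [EF] uses that the squaring map $\mathbb P^2\to\mathbb P^5$ is an embedding. In characteristic 2 this map is instead purely inseparable of degree 4 onto a plane.

One can also see directly that $c_3=0$ in characteristic 2. There $W/D\cong\Lambda^2V\otimes(\det V)^{-1}\cong V^\vee$, so the mixed coefficients of the equation of the conic give a nowhere vanishing section of $E^\vee$.

## 5. Forms of any degree

Let $n,d\ge2$ and $r\in\mathbb Z$. Put $W=\operatorname{Sym}^dV\otimes(\det V)^{r}$, and let $D\subset W$ be the cone of $d$-th powers of linear forms. Let $e$ be the product of the weights in $W$ of all monomials other than $x_1^d,\dots,x_n^d$. It is symmetric in the $t_i$, so it lies in $R$. Let $m$ be the largest divisor of $d$ that is invertible in $K$.

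**Theorem 4.** *Over any field,*
$$A^*_{\mathrm{GL}_n}(W\setminus D)=\mathbb Z[c_1,\dots,c_n]\big/\big(e\,m^{n-1-j}(rc_1)^j:\ 0\le j\le n-1\big).$$

For $d=2$ and $\operatorname{char}K\ne2$, this is the result on reduced quadrics in [EF, §5.1], with $V$ replaced by its dual.

*Proof.* Let $D_k$ be the reduced cone of $d$-th powers of linear forms in $x_1,\dots,x_k$, and put $y_i=x_i^{d/m}$. The integer $d/m$ is 1 or a power of the characteristic. So the geometric points of $D_k$ are the $m$-th powers of linear forms in $y_1,\dots,y_k$.

Replace (1) by
$$\lambda\Big(y_i+\sum_{j\le k,\ j\ne i}u_jy_j\Big)^m.$$
The coefficients of $y_i^m$ and $y_i^{m-1}y_j$ are $\lambda$ and $m\lambda u_j$. So this is again a chart $\mathbb G_m\times\mathbb A^{k-1}$ whose coordinates are $T$-eigenfunctions. Taking $i=k$ shows that the classes $[D_k]$ generate the kernel $J$ of $S\to A_T^*(W\setminus D)$.

The weight of $x_i^d$ is $w_i=dt_i+rc_1\ne0$. We have $[D_1]=e\,w_2\cdots w_n$ and $[D_0]=w_1[D_1]$. For $k\ge2$, the coefficient of $x_k^d$ equals $\lambda u_k^m$ in the chart $i=1$. Thus $w_k[D_k]=m[D_{k-1}]$, and so
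$$[D_k]=e\,m^{k-1}w_{k+1}\cdots w_n\qquad(1\le k\le n).$$

Put $g_j=e\,m^{n-1-j}(rc_1)^j$. Since $w_i\equiv rc_1$ modulo $m$, expanding the product gives $[D_{n-j}]\equiv g_j$ modulo $(g_0,\dots,g_{j-1})$. Hence $J=(g_0,\dots,g_{n-1})S$. The descent to $G$ in §4 applies unchanged. ∎
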